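# The Jung–Tix problem for metric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a category of continuous Lawvere metric spaces that is closed under tensor products, function spaces, recursive domain equations, and the probabilistic powerdomain with the Kantorovich metric. It contains all injective $T_0$ approach spaces and all pointed FS-domains. We also prove that no such category contains all compact pointed spaces. In particular, the Kantorovich powerdomain does not preserve the quantitative FS-domains of Chen and Yang, although it preserves ordinary pointed FS-domains. The obstruction comes from the action of $\mathrm{SL}_2(\mathbb Z)$ on the torus.

## 1. Introduction

Metric domain theory aims to do for distances what domain theory does for order. Gutierres and Hofmann [GH] described the metric counterpart of Scott's continuous lattices, namely the injective $T_0$ approach spaces. As in the classical theory, lattices are only a first step. Semantics needs a class of continuous objects that supports function spaces, probability and recursion together. For ordered sets, finding such a class is the Jung–Tix problem [JT]. We solve its metric form.

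**Problem.** Is there a class of continuous Yoneda-complete metric spaces that contains the injective $T_0$ approach spaces and the pointed FS-domains, and is closed under the tensor product $X\oplus Y$, the function space $[X,Y]$, and the Kantorovich powerdomain $VX$?

### Previous results

- Goubault-Larrecq [GL] proved that $V$ preserves continuous Yoneda-complete spaces with a least element. This class is not closed under function spaces.
- Chen, Kou and Lyu [CKL] solved the order-theoretic Jung–Tix problem. Xi, Shen and Zhao [XSZ] then proved that $V$ preserves all of Jung's pointed FS-domains [Ju]. These results cover metrics with values in $\{0,\infty\}$.
- Chen and Yang [CY] introduced *quantitative FS-domains*. They proved that these are continuous and closed under tensor products and function spaces.

The last two results suggest that quantitative FS-domains solve the problem. We show that they do not, and that no larger class does. A suitable smaller class does.

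### New results

Write $x\le y$ for $d(x,y)=0$. A *space* is a Yoneda-complete metric space with a least element. Section 2 recalls the remaining terminology.

**Definition.** A *sandwich* on a space $X$ is a pair $(f,u)$ of morphisms $X\to X$ for which there is a finite set $M\subseteq X$ with
$$\forall x\in X\ \ \exists m\in M:\qquad fx\le m\le ux .$$
Its *error* is $d(u,\mathrm{id})=\sup_x d(ux,x)$. We call $X$ a *sandwich domain* if there is a net of sandwiches $(f_i,u_i)$ whose errors tend to $0$ and such that $f_ix\to x$ in the Scott topology for every $x$.

**Theorem A.** Sandwich domains are continuous, and they have the following properties.

1. They include the finite pointed metric spaces and the injective $T_0$ approach spaces. The $\{0,\infty\}$-valued ones are exactly the pointed FS-domains. Every nonempty classical compact metric space is isometric to the set of maximal points of a sandwich domain.
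2. They are closed under $X\oplus Y$, $[X,Y]$, arbitrary products, rescaling, lifting, retracts, and bilimits of embedding–projection sequences.
3. They are closed under $V$, which is a commutative enriched monad on them.

Consequently, recursive equations built from these functors, such as $D\cong[D,VD]_\bot$, have solutions up to isometry among sandwich domains.

Jung's definition requires $fx\le m\le x$. Chen and Yang require only that $d(fx,m)+d(m,x)$ be small. Sandwiches lie between these two conditions, and neither of the two is preserved by $V$.

**Theorem B.**

1. There is a space $Z$, compact for its symmetrised metric, such that $[VZ,VZ]$ is not continuous. Hence $Z$ belongs to no class of continuous spaces closed under $V$ and function spaces. Moreover, $Z$ is a quantitative FS-domain and $VZ$ is not.
2. There is a four-point space $X$ such that the identity of $VX$ cannot be approximated by sandwiches with $u=\mathrm{id}$.

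We do not claim that sandwich domains form a maximal solution. The space $Z$ uses infinite distances, as ordinary domains do.

### Sources of ideas

The function-space argument follows Jung [Ju]. The partition in Lemma 1, and the idea of deleting small masses while compensating at finitely many anchor points, follow [XSZ]. The new ingredients in Section 4 are the coarse open sets, the upper map $\Psi$, and the minimum formula (4), which gives nonexpansiveness. The averaging in Lemma 6 is in the spirit of Godefroy and Kalton [GK]. The last step of Theorem B(1) is the familiar argument from the proof of relative property (T) [Sh].

## 2. Preliminaries

A *metric* is a map $d:X\times X\to[0,\infty]$ that satisfies $d(x,x)=0$ and the triangle inequality, and for which $d(x,y)=d(y,x)=0$ implies $x=y$.

A net $(x_k)$ is *forward Cauchy* if for each $\varepsilon>0$ there is $k_0$ with $d(x_k,x_l)<\varepsilon$ whenever $k_0\le k\le l$. A point $x$ is its *Yoneda limit* if $d(x,y)=\lim_k d(x_k,y)$ for all $y$. Equivalently, $d(x_k,x)\to0$ and $d(x,y)\le\liminf_k d(x_k,y)$ for all $y$. In a *space*, all these limits exist and there is a least element $\bot$. A *morphism* is a nonexpansive map that preserves Yoneda limits. It need not preserve $\bot$.

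We use the following constructions.

- $X\oplus Y$ is $X\times Y$ with the sum metric.
- Products, and the set $[X,Y]$ of morphisms, carry the supremum metric.
- A rescaling multiplies $d$ by a constant in $(0,\infty)$.
- The lifting $X_\bot$ adds a new least element, with $d(x,\bot)=\infty$ for $x\in X$.

These are spaces. Limits in tensor products, products and function spaces are computed coordinatewise. The constructions $\oplus$ and $[-,-]$ make spaces a symmetric monoidal closed category; see [CY, §2].

Let $w(a,x)$ be the least $\varepsilon\in[0,\infty]$ such that
$$\limsup_k d(a,z_k)\le\varepsilon+d(x,z)$$
for every forward Cauchy net $(z_k)$ with limit $z$. A space is *continuous* if every $x$ is the limit of a forward Cauchy net $(a_i)$ with $w(a_i,x)\to0$. This is equivalent to continuity of its dcpo of formal balls [KW, GN].

A space is a *quantitative FS-domain* if $\mathrm{id}$ is the limit of a forward Cauchy net $(f_i)$ in $[X,X]$ for which there are finite sets $M_i$ with
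$$\sup_x\min_{m\in M_i}\big(d(f_ix,m)+d(m,x)\big)\to0 .$$
This is the net form of the definition in [CY, §3], for the product t-norm, written additively.

**Tests.** Let $\Omega=[0,\infty]$ with $d(s,t)=(s-t)^+$ and $d(\infty,\infty)=0$. A *test* on $X$ is a morphism $h:X\to\Omega$. Constants and the functions $d(-,y)$ are tests. Tests are closed under suprema, finite minima and $h\mapsto(h-c)^+$.

The sets $\{h>0\}$, for tests $h$, form the *Scott topology*. It is the $d$-Scott topology of [GN]. Morphisms are continuous for it, and forward Cauchy nets converge in it to their Yoneda limits. Thus the tests are exactly the nonexpansive lower semicontinuous (lsc) maps to $\Omega$. A set is *constructible* if it is a finite Boolean combination of open sets.

**Compact spaces.** Call a pointed metric space *compact* if it is compact for $d^s(x,y)=\max(d(x,y),d(y,x))$. A forward Cauchy net then $d^s$-converges to each of its $d^s$-cluster points. It follows that we have a space, that $w=d$, and that every nonexpansive map from it to a space is a morphism. Taking $f_i=\mathrm{id}$ and finite $\varepsilon$-nets shows that it is a quantitative FS-domain.

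## 3. Sandwich domains

A set of self-maps of $X$ *approximates the identity* if $\mathrm{id}$ lies in its closure for pointwise convergence. The topology on $X$ is the Scott topology unless another is named. Thus $X$ is a sandwich domain exactly when, for every $\varepsilon>0$, the first components of the sandwiches of error at most $\varepsilon$ approximate the identity.

Since this is a closure condition, it can be checked by iterated limits. In particular, if $A$ and $B$ approximate the identity, so does $AB=\{ab:a\in A,\ b\in B\}$, because every $b\in B$ lies in the closure of $Ab$.

A pair of morphisms $(f,u)$ is a *block pair* if $X$ has a finite partition such that $fx\le uy$ whenever $x$ and $y$ lie in the same block. Its error is again $d(u,\mathrm{id})$. A topology on $X$ is *admissible* if every function $d(-,z)$ is lsc for it. The Scott topology is admissible.

**Lemma 1.**

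(a) Every sandwich is a block pair with constructible blocks.

(b) Let $(f,u)$ and $(f',u')$ be block pairs. There are a finite partition $(P_j)$ and points $b_j$ with $f'fx\le b_j\le u'ux$ for $x\in P_j$. The $P_j$ are constructible if the given blocks are. In particular, $(f'f,u'u)$ is a sandwich, and its error is at most the sum of the two errors.

(c) Let $(f,u)$ be a block pair of error at most $\varepsilon$, with $f$ continuous for an admissible topology. In that topology, each $x$ has a neighbourhood on which $d(fx,-)\le\varepsilon$.

*Proof.* (a) Partition the points $x$ according to the set $\{m\in M:fx\le m\}$. The blocks are constructible because each set $\{x:fx\le m\}$ is closed. If $x,y$ share a block and $fy\le m\le uy$, then $fx\le m\le uy$.

(b) Let the $P_j$ be the nonempty sets $B\cap u^{-1}B'$, where $B$ and $B'$ are blocks of the first and second pair. Pick $r_j\in P_j$ and put $b_j=f'ur_j$. For $x\in P_j$ we have $fx\le ur_j$ and $f'ur_j\le u'ux$, which gives both inequalities. The error bound is the triangle inequality.

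(c) For a block $B$, the set $F_B=\{y:fy\le uz\text{ for all }z\in B\}$ is closed and contains $B$. Let $O$ be the complement of the union of those $F_B$ that miss $x$. If $y\in O$ lies in the block $B$, then $y\in F_B$, so $x\in F_B$. Hence $fx\le uy$ and $d(fx,y)\le\varepsilon$. ∎

**Lemma 2.** Let $\mathcal T$ be an admissible topology on a space $X$. Let $(f_i,u_i)_{i\in I}$ be a net of block pairs with errors $\varepsilon_i\to0$. Suppose that each $f_i$ is $\mathcal T$-continuous and that $f_ix\to x$ in $\mathcal T$ for all $x$.

Then, for each $x$, the net $(f_ix)$ has a forward Cauchy subnet with Yoneda limit $x$. Moreover, $X$ is continuous and is a sandwich domain.

*Proof.* Put $x_i=f_ix$. We have $d(x_i,x)\le\varepsilon_i$ and $d(x,z)\le\liminf_i d(x_i,z)$. Hence $d(x_i,z)\to d(x,z)$ for all $z$.

By Lemma 1(c), for each $i$ we have $d(x_i,x_j)\le\varepsilon_i$ for all large $j$. By recursion on finite nonempty sets $F\subseteq I$, choose an upper bound $i_F$ of $F$ such that
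$$d(x_{i_G},x_{i_F})\le\varepsilon_{i_G}\qquad(\emptyset\ne G\subsetneq F).$$
Then $(x_{i_F})_F$ is a forward Cauchy subnet, and its Yoneda limit is $x$.

The same argument applies to every subnet of $(x_i)$. Therefore $x_i\to x$ in the Scott topology. By Lemma 1(b), the composites $f_jf_i$ show that $X$ is a sandwich domain.

Finally, let $(z_k)$ be forward Cauchy with limit $z$. Lemma 1(c), applied to the Scott topology, gives $d(f_iz,z_k)\le\varepsilon_i$ for large $k$. So $d(f_ix,z_k)\le d(x,z)+\varepsilon_i$ for large $k$. Thus $w(x_i,x)\le\varepsilon_i$, and $X$ is continuous. ∎

In particular, every sandwich domain is continuous.

**Lemma 3.** Let $X$ be a sandwich domain and let $O$ be an open neighbourhood of $x$.

(a) For each $\varepsilon>0$ there is $a\in O$ such that $d(a,-)\le\varepsilon$ on a neighbourhood of $x$.

(b) If morphisms $g_i$ converge pointwise to $\mathrm{id}$, then some neighbourhood of $x$ is contained in $g_i^{-1}O$ for all large $i$.

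*Proof.* For (a), take a sandwich of error at most $\varepsilon$ with $fx\in O$, and apply Lemma 1(c).

For (b), write $O=\{h>0\}$ and choose $0<\varepsilon<h(x)$. Apply (a) to $\{h>\varepsilon\}$. For large $i$ we have $h(g_ia)>\varepsilon$. Hence $h(g_iy)>0$ whenever $d(a,y)\le\varepsilon$. ∎

### Proof of Theorem A(2)

*Function spaces.* Let $(f,u)$ and $(f',u')$ be sandwiches on $X$ and $Y$, with finite sets $M$ and $M'$. Define endomorphisms of $[X,Y]$ by
$$F(g)=f'gf,\qquad U(g)=u'gu .$$
Assign to each $g$ a function $n_g:M\to M'$ with $f'gm\le n_g(m)\le u'gm$. If $n_g=n_{g'}$ and $fx\le m\le ux$, then
$$f'gfx\le f'gm\le n_g(m)\le u'g'm\le u'g'ux .$$
So $(F,U)$ is a block pair, and its error is at most the sum of the two errors.

The topology of pointwise convergence on $[X,Y]$ is admissible, and $F$ is continuous for it. In that topology, $\lim_i\lim_jf'_jgf_i=g$ for every $g$. Lemma 2 applies.

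*Tensors and products.* For $X\oplus Y$, use $(f\times f',u\times u')$. For a product, use sandwiches in finitely many coordinates and the constant pair $(\bot,\bot)$ in the others. In both cases, apply Lemma 2 with the product topology.

*Rescaling and lifting.* Use the same sandwiches, extended in the second case by fixing the new least element.

*Retracts.* If $pe=\mathrm{id}$, use $(pfe,pue)$.

*Bilimits.* The bilimit $X$ of $(X_k)$ is the subspace of $\prod_kX_k$ formed by the sequences compatible with the projections. It contains $\bot$ and is closed under Yoneda limits. Let $e_k:X_k\to X$ and $p_k:X\to X_k$ be the canonical morphisms. Then $e_kp_k$ increases to $\mathrm{id}$.

A sandwich $(f,u)$ on $X_k$ gives a sandwich $(e_kfp_k,e_kup_k)$ on $X$ with no larger error. Let $f\to\mathrm{id}$, and then let $k\to\infty$. ∎

**Corollary 4.** Every sandwich domain is a quantitative FS-domain.

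*Proof.* Apply the first conclusion of Lemma 2 to the maps $F$ above, at the point $\mathrm{id}\in[X,X]$. We obtain a forward Cauchy net of maps $f'f$ with limit $\mathrm{id}$. They belong to sandwiches $(f'f,u'u)$ whose errors tend to $0$. ∎

### Proof of Theorem A(1)

For a finite space, take $f=u=\mathrm{id}$. For a pointed FS-domain, take its finitely separated approximate identity and $u=\mathrm{id}$.

Conversely, suppose that $d$ takes values in $\{0,\infty\}$. Then finite error means $u\le\mathrm{id}$, and forward Cauchy nets are eventually increasing. So the net in Corollary 4 shows that the space is an FS-domain.

The space $\Omega$ is a sandwich domain: take $f_n(t)=\min((t-1/n)^+,n)$, $u=\mathrm{id}$, and $M=\{k/n:0\le k\le n^2\}$.

We regard an approach space as a metric space through its specialisation metric, which is opposite to the underlying metric used in [GH]. Every $T_0$ approach space embeds in a power of $[0,\infty]$ [Lo]. An injective one is therefore the image of an idempotent approach map on such a power. This idempotent is nonexpansive and is continuous for the product of the Scott topologies. So it is a morphism $\Omega^I\to\Omega^I$, and its image is a sandwich domain by A(2).

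Finally, let $(K,\rho)$ be a classical compact metric space of diameter at most $R$. We use a truncated formal ball model (compare [EH]):
$$B=\{(r-\rho(x,-))^+:x\in K,\ 0\le r\le R\}\subseteq\Omega^K .$$
This is a compact space. Its maximal points are the functions $R-\rho(x,-)$, which form an isometric copy of $K$. Put $f_\varepsilon\varphi=(\varphi-\varepsilon)^+$. Then $(f_\varepsilon,\mathrm{id})$ is a sandwich, with $M$ the image under $f_{\varepsilon/2}$ of a finite $\varepsilon/2$-net. Also $f_\varepsilon\to\mathrm{id}$ as $\varepsilon\to0$. ∎

## 4. The Kantorovich powerdomain

### 4.1 Background

Let $X$ be a continuous space, and let $VX$ be the set of continuous probability valuations on its Scott topology. A valuation extends to a finitely additive measure on the constructible sets. We write $\mu(\varphi)$ for the integral of a uniform limit $\varphi$ of constructible step functions. Every bounded lsc function is such a limit.

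A test is *normalised* if it is bounded and vanishes at $\bot$. The Kantorovich metric is
$$d(\mu,\nu)=\sup\{\mu(h)-\nu(h):h\text{ a normalised test}\}.$$
Allowing all bounded tests gives the same value. The least element is $\delta_\bot$. If $X$ is $\{0,\infty\}$-valued, then $VX$ is the usual powerdomain of probability valuations. The subprobability version is $V(X_\bot)$.

The *weak topology* is the coarsest topology making $\mu\mapsto\mu(O)$ lsc for every open $O$. Equivalently, it is the coarsest making $\mu\mapsto\mu(h)$ lsc for every normalised test $h$. It is admissible.

We use the following theorem of Goubault-Larrecq [GL].

> If $X$ is continuous and Yoneda-complete, then $VX$ is Yoneda-complete for the metric $d^1$ defined by the tests $h\le1$, and the Scott topology of $d^1$ is the weak topology.

A forward Cauchy net $(\mu_k)$ for $d$ is also forward Cauchy for $d^1$. Its $d^1$-limit $\mu$ satisfies
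$$\mu(h)=\lim_k\mu_k(h)\tag{1}$$
for tests $h\le1$, by weak convergence and $d^1(\mu_k,\mu)\to0$. By scaling, (1) holds for all bounded tests.

It follows that $d(\mu_k,\mu)\to0$ and $d(\mu,\nu)\le\liminf_kd(\mu_k,\nu)$. So $(VX,d)$ is a space, with limits given by (1). This has two consequences.

- A map $\Phi:Y\to VX$ is a morphism if and only if $y\mapsto\Phi(y)(h)$ is a test for every normalised test $h$.
- Every nonexpansive, weakly lsc map $VX\to\Omega$ is a test.

We also need the following observation. Let $O$ be open and let $(O_i)$ be a net of open sets. If each point of $O$ has a neighbourhood that lies in $O_i$ for all large $i$, then
$$\mu(O)\le\liminf_i\mu(O_i).\tag{2}$$
Indeed, the interiors of the sets $\bigcap_{i\ge k}O_i$ form a directed cover of $O$.

### 4.2 Anchors

Call an open set $U$ *coarse* if $x\in U$ and $d(x,y)<\infty$ imply $y\in U$. In that case $h+c1_U$ is a test for every test $h$ and every $c\ge0$. Letting $c\to\infty$ gives
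$$d(\mu,\nu)<\infty\ \Longrightarrow\ \mu(U)\le\nu(U).\tag{3}$$

**Lemma 5.** Let $X$ be a sandwich domain and let $\varepsilon>0$. The identity is approximated by morphisms $f$ that admit the following data: a morphism $u$ with $d(u,\mathrm{id})\le\varepsilon$, a constructible partition $P_1,\dots,P_n$ of $X$, coarse open sets $U_j\supseteq P_j$, points $a_j$, and a number $R<\infty$, such that
$$fx\le a_j\le ux\quad(x\in P_j),\qquad d(a_j,y)\le R\quad(y\in U_j).$$

*Proof.* For $a\in X$, put
$$U(a)=\{x: d(a,gx)<\infty\text{ for some sandwich }(g,v)\text{ of finite error}\}.$$
Then $d(a,-)<\infty$ on $U(a)$. Also, $x\in U(a)$ and $d(x,y)<\infty$ imply $y\in U(a)$.

To see that $U(a)$ is open, let $g$ witness $x\in U(a)$. By Lemma 1(c), $d(gx,-)$ is finite on an open neighbourhood $O$ of $x$. Choose a sandwich $(g',v')$ of finite error with $g'x\in O$. Then $x\in g'^{-1}O\subseteq U(a)$. So $U(a)$ is a coarse open set.

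Take any four sandwiches $(f_k,u_k)$ of error at most $\varepsilon/4$. Put $f=f_4f_3f_2f_1$ and $u=u_4u_3u_2u_1$. Such maps $f$ approximate the identity. Lemma 1 gives a constructible partition $(P_j)$ and points $b_j$ with $f_2f_1x\le b_j\le u_2u_1x$ on $P_j$. Set
$$U_j=U(f_3b_j),\qquad a_j=f_4f_3b_j .$$
For $x\in P_j$ we have $fx\le a_j\le ux$. We also have $d(f_3b_j,f_3x)\le d(b_j,x)<\infty$, so $x\in U_j$.

Now let $y\in U_j$. Choose $m$ in the finite set of the fourth sandwich with $f_4y\le m\le u_4y$. Then
$$d(a_j,m)\le d(f_3b_j,y)<\infty,\qquad d(a_j,y)\le d(a_j,m)+\varepsilon .$$
There are only finitely many pairs $(j,m)$, so this gives a bound $R$. ∎

### 4.3 Proof that $VX$ is a sandwich domain

Fix data as in Lemma 5 and an integer $N\ge1$. Put
$$S=\{2^{-1},\dots,2^{-N}\},\qquad\gamma=\frac{4n}{N},\qquad\kappa=\frac1{1+n\gamma}.$$
For $H\subseteq\{1,\dots,n\}$, let $C_H=X\setminus\bigcup_{j\notin H}U_j$. This set is closed, and $C_H\subseteq\bigcup_{j\in H}P_j$.

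The restriction of $\mu$ to a closed set $X\setminus W$ is the continuous valuation $O\mapsto\mu(O\cup W)-\mu(W)$. So for $s\in S$ we may define a continuous valuation
$$G_{s,H}(\mu)=f_*(\mu|_{C_H})+\Big(s|H|+\sum_{j\notin H}\mu(U_j)\Big)\sum_{j\in H}\delta_{a_j}.$$
Let
$$H_s(\mu)=\{j:\mu(U_j)>s\},\qquad\Phi_s(\mu)=G_{s,H_s(\mu)}(\mu).$$
In $\Phi_s(\mu)$, the coefficient in brackets equals $\sum_j\min(\mu(U_j),s)$, which is at most $ns$. Hence $\Phi_s(\mu)$ has mass at most $1+n^2s$.

Define
$$\Phi(\mu)=\frac\kappa N\sum_{s\in S}\Phi_s(\mu),\qquad
\Psi(\mu)=\kappa\Big(u_*\mu+\gamma\sum_j\mu(U_j)\,\delta_{a_j}\Big).$$
Both have mass at most $1$. We make them probability valuations by placing the missing mass at $\bot$, where normalised tests vanish.

In the following steps, $h$ is an arbitrary normalised test.

**Step 1. $\Phi$ and $\Psi$ are weakly continuous morphisms.**

The number $\Psi(\mu)(h)$ is $\kappa$ times the $\mu$-integral of the bounded test $hu+\gamma\sum_jh(a_j)1_{U_j}$. This settles the claim for $\Psi$.

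Put $A_H=\sum_{j\in H}h(a_j)$. On $C_H$ we have $hf\le A_H$. Therefore
$$k_H:=hf\cdot1_{C_H}+A_H\sum_{j\notin H}1_{U_j}
=\max\Big(\min(hf,A_H),\ A_H\sum_{j\notin H}1_{U_j}\Big),$$
and the right-hand side is a bounded test. So
$$G_{s,H}(\mu)(h)=\mu(k_H)+s|H|A_H$$
is nonexpansive and weakly lsc in $\mu$.

Suppose that $H\supseteq H_s(\mu)$. Then $C_H\supseteq C_{H_s(\mu)}$ and $A_H\ge A_{H_s(\mu)}$. The bracketed coefficient for $H$ is at least $\sum_j\min(\mu(U_j),s)$. Hence $G_{s,H}(\mu)(h)\ge\Phi_s(\mu)(h)$. This proves
$$\Phi_s(\mu)(h)=\min_H\big(G_{s,H}(\mu)(h)+\chi_{s,H}(\mu)\big),\tag{4}$$
where $\chi_{s,H}(\mu)=\infty$ if $\mu(U_j)>s$ for some $j\notin H$, and $\chi_{s,H}(\mu)=0$ otherwise.

The function $\chi_{s,H}$ is weakly lsc. By (3), $\chi_{s,H}(\mu)\le\chi_{s,H}(\nu)$ whenever $d(\mu,\nu)<\infty$. So (4) is a finite minimum of nonexpansive, weakly lsc functions. Both properties pass to $\mu\mapsto\Phi(\mu)(h)$.

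**Step 2. $(\Phi,\Psi)$ is a block pair.**

Put $\mu$ and $\nu$ in the same block if
$$H_s(\mu)=H_s(\nu)\ \text{ for all }s\in S,\qquad
\lfloor2^N\mu(P_j)\rfloor=\lfloor2^N\nu(P_j)\rfloor\ \text{ for all }j .$$
There are finitely many blocks. For $\mu,\nu$ in one block and $s\in S$, we have $\mu(P_j)\le\nu(P_j)+s$. Using $fx\le a_j\le ux$ on $P_j$, we get
$$\Phi_s(\mu)(h)\le\sum_{j\in H_s(\mu)}\big(\mu(P_j)+ns\big)h(a_j)
\le\nu(hu)+2ns\sum_{j:\ \nu(U_j)>s}h(a_j).$$
Now average over $s$ and use $\sum_{s\in S,\,s<t}s\le2t$. This gives
$$\Phi(\mu)(h)\le\kappa\Big(\nu(hu)+\frac{4n}N\sum_j\nu(U_j)h(a_j)\Big)=\Psi(\nu)(h).$$
Thus $\Phi(\mu)\le\Psi(\nu)$.

**Step 3. The error is small.**

We have $hu\le h+\varepsilon$ and $h(a_j)1_{U_j}\le h+R$. Hence
$$\Psi(\nu)(h)\le\kappa\big(\nu(h)+\varepsilon+n\gamma(\nu(h)+R)\big)\le\nu(h)+\varepsilon+\frac{4n^2R}{N}.$$
So the error is at most $2\varepsilon$ for all large $N$.

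**Step 4. The maps $\Phi$ approximate the identity.**

The complement of $C_{H_s(\mu)}$ has $\mu$-mass at most $ns$. Therefore
$$\Phi(\mu)(h)\ge\kappa\big(\mu(hf)-n\|h\|_\infty/N\big).$$
Thus $\Phi(\mu)\to f_*\mu$ weakly as $N\to\infty$, for every $\mu$.

If $f_i\to\mathrm{id}$ pointwise, then $(f_i)_*\mu\to\mu$ weakly, by Lemma 3(b) and (2). By Lemma 5, the maps $\Phi$ whose pairs have error at most $2\varepsilon$ therefore approximate the identity in the weak topology. Lemma 2 now shows that $VX$ is a sandwich domain. ∎

### 4.4 The monad and domain equations

The usual valuation monad [Jo] has unit $x\mapsto\delta_x$. For $k:X\to VY$, its Kleisli extension satisfies
$$k^\dagger(\mu)(h)=\mu(h_k),\qquad\text{where }h_k(x)=k(x)(h).$$
If $k$ is a morphism and $h$ is a bounded test, then $h_k$ is a bounded test. So the unit and $k^\dagger$ are morphisms, and $k\mapsto k^\dagger$ is nonexpansive.

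Let $(k_i)$ be forward Cauchy with limit $k$, and suppose that $h_k(x)>t+\varepsilon$ with $\varepsilon>0$. For a sufficiently large $i_0$, the open set $\{h_{k_{i_0}}>t+\varepsilon\}$ contains $x$ and lies in $\{h_{k_i}>t\}$ for all $i\ge i_0$. Apply (2) to these level sets and approximate uniformly by step functions. This gives $\mu(h_k)\le\liminf_i\mu(h_{k_i})$. Hence $k\mapsto k^\dagger$ is a morphism, and the monad is enriched.

Every test $h$ on $X\oplus Y$ is lsc for the product topology. Indeed, suppose that $h(x,y)>t+2\varepsilon$. Two applications of Lemma 3(a) give points $a,b$ with $h(a,b)>t+2\varepsilon$, such that $d(a,-)\le\varepsilon$ near $x$ and $d(b,-)\le\varepsilon$ near $y$. Then $h>t$ near $(x,y)$.

Fubini's theorem for continuous valuations and jointly lsc functions [Jo] now shows that the two iterated integrals of a bounded test agree. So the monad is commutative.

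The functors in Theorem A preserve directed suprema of morphisms, and sandwich domains are closed under bilimits. The Smyth–Plotkin construction [SP] therefore solves the recursive equations. This completes the proof of Theorem A. ∎

## 5. The obstruction

### 5.1 Linearisation

Let $Z$ be a compact space. Its order is $d^s$-closed. Its Scott open sets are exactly the $d^s$-open upper sets: tests are monotone and $d^s$-continuous, and a closed lower set $C$ is the zero set of the test $\inf_{c\in C}d(-,c)$.

By the extension theorem for compact ordered spaces [AJK], each element of $VZ$ extends uniquely to a Borel probability measure for $d^s$.

If $\mu\le\nu$, then $\mu(B)\le\nu(B)$ for every Borel upper set $B$. To see this, use inner regularity, and note that the upper closure of a compact set $C$ is the decreasing intersection of the open upper sets $\{y:\inf_{c\in C}d(c,y)<1/n\}$.

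We omit the mass at $\bot$ and regard elements of $VZ$ as subprobability measures on $Z\setminus\{\bot\}$.

**Lemma 6.** Write $Z=\{\bot\}\sqcup Y\sqcup Q$, where $Q$ is a finite set of maximal points. Let $(\Phi_i)$ be a net of endomorphisms of $VZ$ such that:

- $\Phi_i(\mu)(h)\to\mu(h)/2$ for every $\mu$ and every normalised test $h$;
- for each $i$ there is $\tau_i>0$ such that $\mu(Q)\le\tau_i$ implies $\Phi_i(\mu)(Q)=0$.

Let $\mathcal H$ be a finite set of normalised tests and let $\varepsilon>0$. Then there are finite signed measures $T_x$ on $Y$, for $x\in Y\cup Q$, with the following properties.

(T1) $0\le T_x(B)\le T_y(B)$ whenever $x\le y$ and $B$ is a Borel upper subset of $Y$.

(T2) $T_x(h)-T_y(h)\le2d(x,y)$ for every normalised test $h$.

(T3) $|T_x(h)-h(x)|\le\varepsilon$ for all $x\in Y$ and $h\in\mathcal H$.

*Proof.* Let $x_1,\dots,x_p$ be an $\varepsilon/4$-net of $Y$ for $d^s$. Put $c=1/(p+1)$, and put $\alpha_t=\sum_lt_l\delta_{x_l}$ for $t\in[0,c]^p$.

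The functions $t\mapsto\Phi_i(\alpha_t)(h)$ are nondecreasing in each coordinate. They converge pointwise to the continuous function $\alpha_t(h)/2$. Squeezing $t$ between neighbouring points of a fine grid shows that the convergence is uniform. So we can fix $\Phi=\Phi_i$ with
$$|\Phi(\alpha_t)(h)-\alpha_t(h)/2|\le c\varepsilon/8\qquad(t\in[0,c]^p,\ h\in\mathcal H).$$
Choose a positive integer $m$ with $\theta=c/m\le\tau_i$. Define
$$T_x=\frac2{\theta\,m^p}\sum_{t\in\{0,\theta,\dots,c-\theta\}^p}\big(\Phi(\alpha_t+\theta\delta_x)-\Phi(\alpha_t)\big).$$
No term has mass on $Q$, so $T_x$ is a signed measure on $Y$. Monotonicity of $\Phi$, applied to the upper set $B\cup Q$, gives (T1). Nonexpansiveness of $\Phi$ gives (T2).

For $x=x_l$, the sum over $t_l$ telescopes. Thus $T_{x_l}$ is an average of terms $\frac2c\big(\Phi(\alpha_t+c\delta_{x_l})-\Phi(\alpha_t)\big)$ with $t_l=0$. Hence $|T_{x_l}(h)-h(x_l)|\le\varepsilon/2$ for $h\in\mathcal H$.

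By (T2), the function $x\mapsto T_x(h)-h(x)$ is $3$-Lipschitz for $d^s$. So it is bounded by $5\varepsilon/4$ in absolute value on $Y$. Running the construction with $4\varepsilon/5$ in place of $\varepsilon$ gives (T3). ∎

### 5.2 The space $Z$

Let $K=\mathbb R^2/\mathbb Z^2$, with the metric $\rho$ induced by the maximum norm. Consider the automorphisms
$$g_0=\mathrm{id},\qquad g_1(\xi_1,\xi_2)=(\xi_1+3\xi_2,\ \xi_2),\qquad g_2(\xi_1,\xi_2)=(\xi_1,\ \xi_2+3\xi_1).$$
Let $L$ and $L'$ be copies of $(K,\rho)$. Let $E_r\subseteq L\times L'$ be the graph of $g_r$, with the maximum metric. Form the disjoint unions
$$E=E_0\sqcup E_1\sqcup E_2,\qquad Y=L\sqcup L'\sqcup E,\qquad Z=\{\bot\}\sqcup Y\sqcup\{\top_1\}\sqcup\{\top_2\}.$$
For $x\in L$, $x'\in L'$, $e=(k,k')\in E_r$ and $z\in Z$, set
$$d(x,e)=\rho(x,k),\quad d(x',e)=\rho(x',k'),\quad d(x,\top_1)=d(x,\top_2)=0,\quad d(\bot,z)=0 .$$
All other distances between different pieces are $\infty$.

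The triangle inequality holds because the projections from $E_r$ to $L$ and $L'$ are nonexpansive. For $d^s$, the space $Z$ is a disjoint union of five tori and three points. So it is compact, and hence a quantitative FS-domain.

### 5.3 Proof of Theorem B(1)

Suppose that $[VZ,VZ]$ is continuous. We will construct a measure on $K$ that is concentrated near $0$, has almost no mass at $0$, and is almost invariant under $g_1$ and $g_2$. No such measure exists.

**Step 1. Lemma 6 applies with $Q=\{\top_1,\top_2\}$.**

Let $J(\mu)=\mu/2$. Choose a forward Cauchy net $(\Phi_i)$ with limit $J$ and with $w(\Phi_i,J)<\infty$ for all $i$. By (1), the first hypothesis of Lemma 6 holds.

Let $\sigma:Z\to Z$ send $\top_1$ to $\top_2$ and fix all other points. It is nonexpansive. Define
$$J_n(\mu)=\tfrac12\sigma_*\mu+\tfrac12\big(\mu\{\top_1\}-\tfrac1n\big)^+\delta_{\top_1}.$$
The set $\{\top_1\}$ is a coarse open set, so (3) and the criterion following (1) show that each $J_n$ is a morphism. The sequence $(J_n)$ is increasing. Its limit is
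$$\mu\mapsto\tfrac12\mu+\tfrac12\mu\{\top_1\}\delta_{\top_2},$$
which lies above $J$.

By the definition of $w$, for each $i$ there is $n$ with $d(\Phi_i,J_n)<\infty$. Then (3) gives
$$\Phi_i(\mu)\{\top_1\}\le\tfrac12\big(\mu\{\top_1\}-\tfrac1n\big)^+\qquad\text{for all }\mu .$$
The same argument works for $\top_2$. This proves the second hypothesis.

Every real function $\psi$ on $Y$ that is Lipschitz on each piece is a linear combination of restrictions of normalised tests. Indeed, scale $\psi$ so that its absolute value and its Lipschitz constants are at most $1$, and extend it by zero. Let $\ell$ equal $0$ at $\bot$, $1$ on $L\cup L'$, and $3$ elsewhere. Then $\ell$ and $\ell+\psi$ are normalised tests.

Hence, for any $\varepsilon>0$, we obtain measures $T_x$ that satisfy (T1), and satisfy (T3) for these thirteen functions:

- the indicators of the five pieces of $Y$;
- the functions $\cos2\pi\xi_j$ and $\sin2\pi\xi_j$, for $j=1,2$, on $L$ or on $L'$, extended by zero.

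Below, the constants in $O(\varepsilon)$ are absolute.

**Step 2. For $x\in L\cup L'$, the measure $T_x$ is almost a probability measure concentrated near $x$.**

Every subset of $E$ is an upper set. So $T_x$ is nonnegative on $E$ by (T1), and $T_x(E)=O(\varepsilon)$ by (T3). For Borel $B\subseteq L\cup L'$, the set $B\cup E$ is upper, so $T_x(B)\ge-T_x(E)$. Thus the negative part of $T_x$ has mass $O(\varepsilon)$.

Let $\psi_x(\xi)=2-\cos2\pi(\xi_1-x_1)-\cos2\pi(\xi_2-x_2)$ on the piece containing $x$, and let $\psi_x=1$ on the other pieces. This is a combination of the thirteen functions with uniformly bounded coefficients. It satisfies $0\le\psi_x\le4$ and $\psi_x(x)=0$. So $T_x(\psi_x)=O(\varepsilon)$, and therefore $|T_x|(\psi_x)=O(\varepsilon)$.

Let $D=\{\xi\in K:\rho(\xi,0)<1/10\}$, and regard $x+D$ as a subset of the piece containing $x$. Outside $x+D$ we have $\psi_x\ge1-\cos(\pi/5)$. Since $T_x(Y)=1+O(\varepsilon)$, we obtain
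$$|T_x|\big(Y\setminus(x+D)\big)=O(\varepsilon),\qquad T_x(x+D)=1+O(\varepsilon).\tag{5}$$

**Step 3. The family $(T_x)$ is almost equivariant.**

Fix $r$, a point $e=(x,x')\in E_r$, and a Borel set $B\subseteq K$. Let $\widehat B\subseteq Y$ consist of the copy of $B$ in $L$, the copy of $g_rB$ in $L'$, the part of $E_r$ over $B$, and all of $E\setminus E_r$.

Both $\widehat B$ and $\widehat{K\setminus B}$ are upper subsets of $Y$. Since $x\le e$, the measure $T_e-T_x$ takes a nonnegative value on each of them.

The two indicators add up to $1_Y+1_{E\setminus E_r}$, which equals $1$ at both $e$ and $x$. By (T3), the two values add up to $O(\varepsilon)$. So each is $O(\varepsilon)$.

The same holds with $x'$ in place of $x$. Hence $T_x(\widehat B)=T_{x'}(\widehat B)+O(\varepsilon)$. By (5), this says
$$T_x(B\text{ in }L)=T_{x'}(g_rB\text{ in }L')+O(\varepsilon).$$
Now use the case $r=0$ to return from $L'$ to $L$. For $x\in L$ and Borel $B\subseteq L$, we obtain
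$$T_{g_rx}(g_rB)=T_x(B)+O(\varepsilon)\qquad(r=1,2).\tag{6}$$

**Step 4. On average, $T_x$ has almost no mass at $x$.**

For $x\in L$, let $B_x=\{y\in Y:x\le y\}$. It consists of $x$ and three points of $E$, and the sets $B_x$ are pairwise disjoint. Since $T_x$ is nonnegative on $E$ and $x\le\top_1$, we have
$$T_x\{x\}\le T_x(B_x)\le T_{\top_1}(B_x).$$
Thus $\sum_{x\in F}T_x\{x\}\le|T_{\top_1}|(Y)$ for every finite $F\subseteq L$.

Take $F=(q^{-1}\mathbb Z/\mathbb Z)^2$, with $q$ so large that $|T_{\top_1}|(Y)\le\varepsilon|F|$. Both $g_1$ and $g_2$ permute $F$. Let $\lambda$ be the positive part of the signed measure on $K$ given by
$$B\longmapsto\frac1{|F|}\sum_{x\in F}T_x(x+B).$$
By Step 2, the negative part has mass $O(\varepsilon)$. Together with (5), (6) and the choice of $F$, this gives
$$\lambda(K)=1+O(\varepsilon),\qquad\lambda(D\setminus\{0\})=1+O(\varepsilon),\qquad\lambda(g_rB)=\lambda(B)+O(\varepsilon),\tag{7}$$
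uniformly in the Borel set $B$.

**Step 5. The contradiction.**

Represent points of $D$ by coordinates in $(-\frac1{10},\frac1{10})^2$. Let
$$D_1=\{\xi\in D\setminus\{0\}:|\xi_1|\le|\xi_2|\}.$$
The sets $D_1$, $g_1D_1$ and $g_1^{-1}D_1$ lie in $(-\frac12,\frac12)^2$. On them, the ratio $\xi_1/\xi_2$ lies in $[-1,1]$, $[2,4]$ and $[-4,-2]$ respectively. So they are disjoint in $K$, and (7) gives $\lambda(D_1)\le\frac13+O(\varepsilon)$.

Exchanging the coordinates and using $g_2$ gives the same bound for $D_2=\{\xi\in D\setminus\{0\}:|\xi_2|\le|\xi_1|\}$. Since $D\setminus\{0\}=D_1\cup D_2$, we get
$$1\le\tfrac23+O(\varepsilon),$$
which is false for small $\varepsilon$.

Hence $[VZ,VZ]$ is not continuous. Function spaces between quantitative FS-domains are continuous [CY], so $VZ$ is not a quantitative FS-domain. ∎

### 5.4 Proof of Theorem B(2)

Let $X$ be the diamond $\bot<a,b<\top$. Put $d(x,\bot)=10$ for $x\ne\bot$, and let all other nonzero distances equal $1$. Suppose that there are sandwiches $(F_i,\mathrm{id})$ on $VX$ with $F_i\to\mathrm{id}$ pointwise.

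Since $F_i\le\mathrm{id}$, we have $F_i(\mu)(h)\to\mu(h)$ for normalised tests $h$. Each $\mu$ satisfies $F_i\mu\le m\le\mu$ for some $m$ in a finite set $M_i$. So $F_i(\mu)\{\top\}=0$ whenever $\mu\{\top\}$ is smaller than every positive value $m\{\top\}$ with $m\in M_i$.

Apply Lemma 6 to $\Phi_i=F_i/2$, with $Y=\{a,b\}$, $Q=\{\top\}$, and the tests $1_{\{a,\top\}}$ and $1_{\{b,\top\}}$. By (T1) and (T3),
$$T_\top(Y)\ge T_a\{a\}+T_b\{b\}\ge2-2\varepsilon,\qquad T_a(Y)\le1+2\varepsilon .$$
But (T2), applied to the test $10\cdot1_{X\setminus\{\bot\}}$, gives $T_\top(Y)-T_a(Y)\le1/5$. This is a contradiction for $\varepsilon<1/5$. ∎

## References

[AJK] M. Alvarez-Manilla, A. Jung, K. Keimel, *The probabilistic powerdomain for stably compact spaces*, Theoret. Comput. Sci. 328 (2004).

[CKL] Y. Chen, H. Kou, Z. Lyu, *Finite-valuation approximable structures: a solution to the Jung–Tix problem of probabilistic powerdomains*, arXiv:2608.03073 (2026).

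[CY] Y. Chen, D. Yang, *Quantitative FS-domains over continuous t-norms*, arXiv:2611.22843 (2026).

[EH] A. Edalat, R. Heckmann, *A computational model for metric spaces*, Theoret. Comput. Sci. 193 (1998).

[GH] G. Gutierres, D. Hofmann, *Approaching metric domains*, arXiv:1103.4744 (2011).

[GK] G. Godefroy, N. Kalton, *Lipschitz-free Banach spaces*, Studia Math. 159 (2003).

[GL] J. Goubault-Larrecq, *Kantorovich–Rubinstein quasi-metrics I: spaces of measures and of continuous valuations*, Topology Appl. 295 (2021). See also arXiv:1707.03784.

[GN] J. Goubault-Larrecq, K. M. Ng, *A few notes on formal balls*, Log. Methods Comput. Sci. 13(4:18) (2017).

[Jo] C. Jones, *Probabilistic Non-Determinism*, PhD thesis, University of Edinburgh, 1990.

[JT] A. Jung, R. Tix, *The troublesome probabilistic powerdomain*, Electron. Notes Theor. Comput. Sci. 13 (1998).

[Ju] A. Jung, *The classification of continuous domains*, Proc. LICS 1990.

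[KW] M. Kostanek, P. Waszkiewicz, *The formal ball model for Q-categories*, Math. Structures Comput. Sci. 21 (2011).

[Lo] R. Lowen, *Approach Spaces*, Oxford University Press, 1997.

[Sh] Y. Shalom, *Bounded generation and Kazhdan's property (T)*, Publ. Math. IHÉS 90 (1999).

[SP] M. B. Smyth, G. D. Plotkin, *The category-theoretic solution of recursive domain equations*, SIAM J. Comput. 11 (1982).

[XSZ] X. Xi, C. Shen, D. Zhao, *Probabilistic powerdomains of pointed FS-domains are FS-domains*, arXiv:2610.25051 (2026).
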